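\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Morita theorem for Hilbert space representations]
{A Morita theorem for Hilbert space representations of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong Morita equivalence of possibly nonselfadjoint operator algebras can be read off from their representations on Hilbert space, once approximate intertwiners are admitted as morphisms. Two operator algebras with contractive approximate identities are strongly Morita equivalent exactly when the resulting categories are equivalent, and exactly when they have ample representations with isometrically isomorphic asymptotic commutants. Every contractive equivalence comes from a unique equivalence bimodule. For unital algebras, dropping all norm conditions on the functors gives completely bounded Morita equivalence. No separability or nuclearity is assumed.
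\end{abstract}

\maketitle

\section{Background, notation and the main results}

Morita proved that two rings have equivalent module categories exactly when they are linked by mutually inverse bimodules. When Rieffel brought these ideas to operator algebras, the modules he had in view were the representations on Hilbert space. For von Neumann algebras they give a complete theory \cite{Ri}: the existence of an equivalence bimodule, the equivalence of the categories of normal representations, and the existence of faithful normal representations with isomorphic commutants all amount to the same thing. For norm closed algebras the last two conditions see only the second dual. They do not even distinguish $c_0$ from $c$. Accordingly, \emph{strong} Morita equivalence was defined by means of bimodules, first by Rieffel for C$^*$-algebras, and then by Blecher, Muhly and Paulsen \cite{BMP} for general operator algebras.

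Blecher \cite{Bl1,Bl2} obtained a categorical description of this relation by enlarging the class of objects to all operator modules. As in algebra, his bimodule is the value of the functor at the algebra itself. His proof needs the functor on the Hilbert modules, on the algebra, and on its maximal C$^*$-algebra. Kashyap's theorem \cite{Ka} for dual algebras also uses operator modules. Eleftherakis \cite{El1} does work with Hilbert space representations, but he characterizes a different relation, $\Delta$-equivalence of dual algebras. Strongly Morita equivalent algebras need not even have $\Delta$-equivalent second duals \cite{El2}.

In this paper we keep Rieffel's objects and enlarge the class of morphisms, by admitting nets of operators which intertwine in the limit. With this change all three parts of the von Neumann algebra theorem hold for norm closed algebras, selfadjoint or not. The difficulty is that there is no longer any module at which to evaluate the functor in order to obtain the bimodule. We define the bimodule as a space of intertwiners, which for all we know at first is zero. We then compute its annihilator by means of the Krein--Smulian theorem.

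We now fix notation; \cite{BLM} is our general reference. The letters $\A,\B$ denote nonzero norm closed operator algebras with contractive approximate identities (c.a.i.'s) $(a_\lambda)$ and $(b_\lambda)$, indexed by one directed set $\Lambda$. Their maximal C$^*$-algebras are $\C$ and $\D$. Both $(a_\lambda)$ and $(a_\lambda^*)$ are c.a.i.'s for $\C$. A \emph{Hilbert $\A$-module} is a Hilbert space with a nondegenerate completely contractive representation of $\A$, or equivalently a nondegenerate $*$-representation of $\C$. It is \emph{cyclic} if it is cyclic for $\C$. It is \emph{ample} if it has the form $H_0\otimes\ell^2$, with $\C$ acting faithfully on $H_0$. Square brackets around a set denote its closed linear span.

The algebras $\A$ and $\B$ are \emph{strongly Morita equivalent} if there are nondegenerate operator bimodules $X,Y$ with $X\otimes_{h\B}Y\cong\A$ and $Y\otimes_{h\A}X\cong\B$, completely isometrically as bimodules. We use the following facts from \cite[Chapters 2 and 3]{BMP}; see also \cite[\S1]{Bl2}. The two pairings, which we write as products, may be chosen associative, and we then call $(X,Y)$ a \emph{Morita context}. The algebra $\B$ has a c.a.i.\ in the set
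\[
\Delta_\B=\Big\{\sum_{k=1}^n y_kx_k:\ n\ge1,\ \|(y_1,\dots,y_n)\|\le1,\ \|(x_1,\dots,x_n)^t\|\le1\Big\},
\]
and $\A$ has one in the analogous set $\Delta_\A$. If $H$ is a Hilbert $\A$-module, then $K=Y\otimes_{h\A}H$ is a Hilbert $\B$-module. The spaces $Y$ and $X$ act completely contractively, by operators $H\to K$ and $K\to H$, compatibly with all products. Finally, $X\otimes_{h\B}K\to H$ is unitary.

For us an \emph{index set} is a set $I$ with a proper filter, and a \emph{net} is a family indexed by it. Limits are taken along the filter. A directed set carries its filter of tails, and the trivial filter $\{I\}$ is allowed. A \emph{subnet} is obtained by composing with a map $J\to I$ under which inverse images of filter sets are filter sets. Two nets may always be placed on a common index set, by using the product filter. If $\Gamma$ and $I_\gamma$ $(\gamma\in\Gamma)$ are index sets, the \emph{iterated} index set is the disjoint union of the $I_\gamma$. Its filter sets are those which meet $I_\gamma$ in a filter set for all $\gamma$ in a filter set of $\Gamma$.

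For a Hilbert $\A$-module $H$, let $B_I(H)$ be the C$^*$-algebra of bounded nets in $B(H)$ modulo the nets tending to $0$ in norm. Put
\[
\E_I(H)=[\A\, B_I(H)\,\A]=[\C\, B_I(H)\,\C].
\]
This C$^*$-algebra has $(a_\lambda)$ as an approximate identity. Hence passage to a subnet induces a homomorphism of multiplier algebras $M(\E_I(H))\to M(\E_J(H))$.

\begin{definition}
The \emph{asymptotic commutant} of $\A$ on $H$ is the family of algebras
\[
\A'_I(H)=\{T\in M(\E_I(H)):\ aT=Ta\ \text{ for all } a\in\A\}.
\]
An \emph{isomorphism} of asymptotic commutants is a family of algebra isomorphisms $\theta:\A'_I(H)\to\B'_I(K)$ which commutes with passage to subnets.
\end{definition}

If $\A$ is unital, then $\A'_I(H)$ consists simply of the bounded nets with $\|aT_i-T_ia\|\to0$ for all $a$, modulo null nets. Multipliers are a familiar way of treating such nets in the nonunital case; compare \cite{Ki}. If $I$ is a point we get the ordinary commutant.

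An \emph{asymptotic module map} from $H$ to $H'$ is an element of the corresponding corner of $\A'_I(H\oplus H')$. For each $I$ these are the morphisms of a category ${}_\A HMOD_I$ whose objects are the Hilbert $\A$-modules.

\begin{definition}
An \emph{asymptotic functor} $F$ is a family of linear functors ${}_\A HMOD_I\to{}_\B HMOD_I$ which agree on objects and commute with passage to subnets. It is an \emph{equivalence} if there is an asymptotic functor $G$ in the other direction, with invertible module maps $GF(H)\to H$ and $FG(K)\to K$ which are natural for all asymptotic module maps. The equivalence is \emph{contractive} if $F$ and $G$ are contractive on morphisms and these natural maps are unitary.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For operator algebras $\A$ and $\B$ with contractive approximate identities, the following are equivalent.
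\begin{enumerate}
\item[(i)] $\A$ and $\B$ are strongly Morita equivalent.
\item[(ii)] There is a contractive asymptotic equivalence between their categories of Hilbert modules.
\item[(iii)] $\A$ and $\B$ have ample Hilbert modules whose asymptotic commutants are isometrically isomorphic.
\end{enumerate}
Moreover, every equivalence as in {\rm (ii)} is unitarily isomorphic, as an asymptotic functor, to $Y\otimes_{h\A}-$ for a strong Morita equivalence bimodule $Y$. This bimodule is unique up to completely isometric isomorphism.
\end{theorem}

Most of the proof makes no use of the norm conditions, and so we also obtain an isomorphic version. An idempotent is called \emph{full} if it lies in no proper ideal.

\begin{theorem}\label{iso}
Let $\A$ and $\B$ be unital. There is an asymptotic equivalence between their categories of Hilbert modules if and only if $\B$ is completely isomorphic, as an algebra, to $pM_n(\A)p$ for some $n$ and some full idempotent $p\in M_n(\A)$.
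\end{theorem}

For separable unital algebras the hypothesis can be put in terms of sequences; see Corollary \ref{seq}. At the end of the paper we recover from Theorem \ref{main} Blecher's result that equivalence of the operator module categories implies strong Morita equivalence.

To our knowledge Theorem \ref{main} has not appeared even for C$^*$-algebras. For $\sigma$-unital C$^*$-algebras it characterizes stable isomorphism, by \cite{BGR}. Faithfulness on $\C$ cannot be weakened to complete isometry on $\A$, since the disc algebra and $C(\mathbb T)$ have the same asymptotic commutant on $L^2(\mathbb T)\otimes\ell^2$. Compatibility with subnets is used throughout; we make no claim about an abstract isomorphism for a single index set.

The closest precedents recover an algebra from representations whose underlying Hilbert spaces are given. These are Hadwin's asymptotic double commutant theorem \cite{Ha}, Voiculescu's bicommutant theorem \cite{Vo}, the duality of Takesaki and Bichteler \cite{Ta,Bi}, and the nonselfadjoint double commutant theorem of Blecher and Solel \cite{BS}. Corollary \ref{dc} is a result of that kind. In Theorem \ref{main} no map between the Hilbert spaces is given, and the main task is to find one.

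\section{Some properties of asymptotic commutants}

A bounded net $(T_i)$ in $B(H)$ is \emph{a.c.}\ (asymptotically commuting) if $\|aT_i-T_ia\|\to0$ for all $a\in\A$. It defines an element of $\A'_I(H)$, and equations between a.c.\ nets are meant in that algebra. Thus $T=0$ means that $\|aT_i\|\to0$, or equivalently $\|T_ia\|\to0$, for all $a$.

\begin{lemma}\label{rep}
Every $T\in\A'_I(H)$ is given, on the iterated index set $\Lambda\times I$, by an a.c.\ net bounded by $\|T\|$. Passage to this subnet is injective on $\A'_I(H)$.
\end{lemma}

\begin{proof}
Represent $a_\lambda T\in\E_I(H)$ by a net $(T_{\lambda,i})_i$ bounded by $\|T\|$. The commutator of $a$ with $a_\lambda T$ is $(aa_\lambda-a_\lambda a)T$, which tends to $0$, and $aa_\lambda T\to aT$. This proves the first assertion. The second holds because $B_I(H)\to B_{\Lambda\times I}(H)$ is isometric and $T$ is determined by the products $aT$.
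\end{proof}

We usually pass to this subnet without comment. For bounded nets of vectors in $H$ we write $\xi\approx\eta$ if $\|c(\xi_i-\eta_i)\|\to0$ for all $c\in\C$. It is enough to test this on $\A$, or on $\A^*$. Hence a.c.\ nets and their adjoints respect the relation $\approx$.

If the filter is an ultrafilter $\U$, we form the Hilbert space ultrapower $H^\U$. The algebra $B_I(H)$ acts faithfully on it and contains its finite rank operators. A vector of $H^\U$ is \emph{essential} if it lies in $[\C H^\U]$, and $\xi\approx0$ says that the essential part of $\xi$ is zero.

Recall that every Hilbert space has a \emph{quasicentral} net $(Q_\alpha)$ of finite rank positive contractions: $Q_\alpha\to1$ strongly, and $\|Q_\alpha c-cQ_\alpha\|\to0$ for each bounded operator $c$ \cite{Ar}.

In the next four results $H=H_0\otimes\ell^2$ is ample. We call $\U$ \emph{large} if every state of $B(H_0)$ is given by a vector of $H^\U$. The normal states of $B(H_0)$ are weak$^*$ dense among the states, and they are given by vectors of $H$. So $\U$ is large as soon as it is a subnet of the directed set of pairs consisting of a finite subset of $B(H_0)$ and a tolerance. Consequently every net has a subnet along a large ultrafilter.

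\begin{lemma}\label{emb}
{\rm (a)} If $\U$ is large, every cyclic Hilbert $\A$-module has an isometric $\C$-module map into $H^\U$.

{\rm (b)} Let $\xi$ be a vector in a Hilbert $\A$-module $N$, let $\beta\subset\A$ be finite, and let $\epsilon>0$. There is a finite rank contraction $j:N\to H$ with $\|j^*j\xi-\xi\|<\epsilon$ and $\|cj-jc\|<\epsilon$ for $c\in\beta\cup\beta^*$.
\end{lemma}

\begin{proof}
(a) Every state of $\C$ extends to a state of $B(H_0)$.

(b) We may replace $N$ by its reducing subspace $[\C\xi]$. Let $j_0:N\to H^\U$ be given by (a), and let $(Q_\alpha)$ be quasicentral on $N$. Write $j_0Q_\alpha$ as a finite sum $\sum_n\ip{\cdot}{\zeta_n}w^n$, and put $j_i=\sum_n\ip{\cdot}{\zeta_n}w^n_i$. Along $\U$ we have $j_i^*j_i\to Q_\alpha^2$ in norm and $\|cj_i-j_ic\|\to\|cQ_\alpha-Q_\alpha c\|$. Choose $\alpha$, then $i$, and rescale slightly.
\end{proof}

\begin{lemma}\label{int}
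Let $T$ be a contraction on $H^\U$ which commutes with $\A$. On a subnet there is an a.c.\ net of contractions $(T_j)$ such that
\[
\|T_j\xi_j-(T\xi)_j\|\to0,\qquad \|T_j^*\xi_j-(T^*\xi)_j\|\to0\qquad(\xi\in H^\U),
\]
and such that $\|T_jV_j\|\to0$ for every $V\in B_I(H)$ with $TV=0$.
\end{lemma}

\begin{proof}
Let $(Q_\alpha)$ be quasicentral on $H^\U$. The finite rank contraction $Q_\alpha T$ is given by a net of contractions $(T_{\alpha,i})_i$. Its commutator with $a\in\A$ tends to $0$ with $\alpha$. Also $Q_\alpha T\to T$ and $T^*Q_\alpha\to T^*$ strongly, and $Q_\alpha TV=0$. So the iterated net has the required properties.
\end{proof}

The point of the next lemma is that the bounds on $R$ and $g$ do not depend on $V$.

\begin{lemma}\label{norm}
{\rm (a)} Let $f$ and $\xi$ be bounded nets in $H$, and let $V$ be an a.c.\ net. Suppose that $V^*f\approx0$, and that $\ip{a\xi_i}{f_i}\to0$ for all $a\in\A$. On a subnet there are an a.c.\ net $R$ of contractions and a net $g$, bounded by $\sup_i\|f_i\|$, with
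\[
R^*g\approx f,\qquad RV=0,\qquad R\xi\approx0 .
\]

{\rm (b)} Let $R$ be an a.c.\ net and $u$ a bounded net with $Ru\approx0$. On a subnet there are an a.c.\ net $V$ and a bounded net $\zeta$ with $V\zeta\approx u$ and $RV=0$.
\end{lemma}

\begin{proof}
(a) Pass to a large ultrafilter. The subspace $M=[\A^*f]$ of $H^\U$ contains the essential part $f'$ of $f$. It is orthogonal to $\xi$ and to the range of $V$. Compression makes $M$ a cyclic Hilbert $\A$-module, and the orthogonal projection $q:H^\U\to M$ is an $\A$-module map. Take $j:M\to H^\U$ from Lemma \ref{emb}(a), and put $T=jq$ and $g=jf'$. Then $T$ commutes with $\A$, and $TV=0$, $T\xi=0$, $T^*g=f'$. Now apply Lemma \ref{int}.

(b) Apply (a) to the algebra $\A^*$, with $R^*$, $u$ and $0$ in place of $V$, $f$ and $\xi$, and take adjoints.
\end{proof}

\begin{corollary}\label{dc}
If $z\in[\A B(H_0)\A]$ and $\|(z\otimes1)T_i-T_i(z\otimes1)\|\to0$ for every a.c.\ net $T$, then $z\in\A$.
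\end{corollary}

\begin{proof}
Let $\varphi\in B(H_0)^*$ annihilate $\A$. By Goldstine's theorem there are bounded nets $\xi,f$ in $H$ with $\varphi(x)=\lim\ip{(x\otimes1)\xi_i}{f_i}$. Take $R$ and $g$ from Lemma \ref{norm}(a), with $V=0$. Then
\[
\varphi(z)=\lim\ip{(z\otimes1)\xi_i}{R_i^*g_i}=\lim\ip{(z\otimes1)R_i\xi_i}{g_i}=0 . \qedhere
\]
\end{proof}

We close this section with the easy implication, (i) $\Rightarrow$ (ii), of Theorem \ref{main}.

\begin{lemma}\label{easy}
If $(X,Y)$ is a Morita context, then $F=Y\otimes_{h\A}-$ extends to a contractive asymptotic equivalence such that
\begin{equation}\label{tw}
F(T)\,y=y\,T,\qquad x\,F(T)=T\,x\qquad(x\in X,\ y\in Y).
\end{equation}
Either of these equations determines $F(T)$.
\end{lemma}

\begin{proof}
By taking corners it suffices to treat $T\in\A'_I(H)$, where now $H$ is any Hilbert module. Put $K=F(H)$. We compute in $M(\E_I(H\oplus K))$, formed over $\A\oplus\B$. For $b=\sum y_kx_k$ in a c.a.i.\ from $\Delta_\B$, put $T_b=\sum y_kTx_k\in\E_I(K)$. Then $\|T_b\|\le\|T\|$, and since $T$ commutes with $\A$,
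\[
T_by=byT\to yT,\qquad xT_b=Txb\to Tx .
\]
As $\B=[YX]$, the net $(T_b)$ converges strictly to a multiplier $F(T)$ of $\E_I(K)$, and either equation in \eqref{tw} determines this multiplier. It follows from \eqref{tw} that $F(T)$ commutes with $\B$, and that $F$ is linear, multiplicative and compatible with subnets. Treat $G=X\otimes_{h\B}-$ in the same way. Applying \eqref{tw} twice shows that the canonical unitaries $GF(H)\to H$ and $FG(K)\to K$ are natural.
\end{proof}

\section{Construction of the bimodules}

Throughout this section $H=H_0\otimes\ell^2$ and $K=K_0\otimes\ell^2$ are ample modules over $\A$ and $\B$, and $\theta$ is an isomorphism of their asymptotic commutants. We do not assume that $\theta$ is isometric. We do assume that
\begin{equation}\label{std}
\theta(1\otimes w)=1\otimes w\qquad(w\in B(\ell^2)).
\end{equation}
Then \eqref{std} also holds for bounded nets $(w_i)$. Indeed, for the trivial filter it may be checked at each point, since points are subnets, and any other filter gives a subnet of the trivial one.

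We write $w$ for $1\otimes w$, and $x$ for $x\otimes1$ when $x$ acts between $H_0$ and $K_0$. Fix isometries $s_1,s_2,\dots$ of $\ell^2$ with orthogonal ranges. For vectors we write $u\oplus v=s_1u+s_2v$, and similarly for longer sums.

Put $\X=[\A B(K_0,H_0)\B]$, and define
\begin{align*}
X&=\{x\in\X:\ \|xS_i-T_ix\|\to0\},\\
Y&=\{y\in[\B B(H_0,K_0)\A]:\ \|S_iy-yT_i\|\to0\},
\end{align*}
where the conditions are required for all a.c.\ nets $T,S$ with $S=\theta(T)$. These are closed nondegenerate bimodules. By Lemma \ref{rep} and Corollary \ref{dc},
\[
XY\subset\A,\qquad YX\subset\B .
\]
Our aim is to show that these products have dense span. Every result below has a counterpart for $\theta^{-1}$ and $Y$. The first two lemmas draw uniformity from the compatibility with subnets.

\begin{lemma}\label{iter}
For each $\gamma$ in an index set, let $R^\gamma$ be an a.c.\ net of contractions on $H$. After passing to a subnet of each, the elements $\theta(R^\gamma)$ are given by uniformly bounded nets $S^\gamma$ such that the iterated nets satisfy $\theta(R)=S$.
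\end{lemma}

\begin{proof}
Let $I_0$ be the set of pairs $(R,\beta)$, where $\beta\subset\A$ is finite and nonempty and $R$ is a contraction with $\|aR-Ra\|\le1/|\beta|$ for $a\in\beta$. Give it the filter $\beta\to\infty$. The first coordinate is an a.c.\ net $R^0$. On $I_1=\Lambda\times I_0$, the element $\theta(R^0)$ is given by a bounded net $S^0$.

Let $(R_j)_{j\in J}$ be any a.c.\ net of contractions. The set of $(j,\lambda,R,\beta)\in J\times I_1$ with $R=R_j$ meets every set of the product filter: choose $\lambda$, then $\beta$, then $j$. With the induced filter it gives a common subnet of $(R_j)$ and $R^0$. We may therefore take each $R^\gamma$ to be a subnet of $R^0$, and $S^\gamma$ to be the corresponding subnet of $S^0$. An iterated net of subnets of $I_1$ is again a subnet of $I_1$, and the lemma follows.
\end{proof}

An \emph{averaging} of $I$ is a net $\mu=(\mu_j)_{j\in J}$ of finite lists $\mu_j=(t_k,i_k)_{k=1}^{n}$, with $t_k\ge0$, $\sum t_k=1$ and $i_k\in I$, such that each filter set of $I$ eventually contains all the $i_k$. The length $n$ may depend on $j$. For nets $\xi$ of vectors and $T$ of operators, put
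\[
\xi^\mu_j=\sum_k t_k^{1/2}s_k\xi_{i_k},\qquad T^\mu_j=\sum_k s_kT_{i_k}s_k^* .
\]
Then $(T\xi)^\mu=T^\mu\xi^\mu$. Averaging preserves a.c.\ nets and the relation $\approx$.

\begin{lemma}\label{av}
If $T$ and $S$ are a.c.\ nets with $\theta(T)=S$, then $\theta(T^\mu)=S^\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{rep} we may suppose that $\theta(T^\mu)$ is given by a net $Z$. Fix $b\in\B$, and put $p_k=s_ks_k^*$. For any net $d_j=\sum_{k\le n}\pm p_k$ we have $dT^\mu d=T^\mu$, and so $dZd=Z$ by \eqref{std}. By choosing the worst signs for each $j$, we see that $\|b(Z_j-d_jZ_jd_j)\|\to0$ uniformly in the signs. Taking the mean over the signs gives
\[
\Big\|b\Big(Z_j-\sum_kp_kZ_jp_k\Big)\Big\|\to0 .
\]
For any choice $k=k(j)$, the map $j\mapsto i_k$ defines a subnet of $I$. Hence $s_k^*Zs_k=\theta(T_{i_k})=S_{i_k}$. Choosing the worst $k$ for each $j$, we obtain
\[
\Big\|b\Big(\sum_kp_kZ_jp_k-S^\mu_j\Big)\Big\|=\max_k\|b(s_k^*Z_js_k-S_{i_k})\|\to0 . \qedhere
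\]
\end{proof}

Although we have as yet no operator from $K$ to $H$, we can say when a net in $K$ is orthogonal to a net in $H$.

\begin{lemma}\label{orth}
Let $u$ and $f$ be bounded nets in $K$ and $H$, with the same index set. The following conditions, each required to hold on some subnet, are equivalent.
\begin{enumerate}
\item[(a)] $\theta(R)u\approx0$ and $R^*g\approx f$, for some a.c.\ net $R$ and bounded net $g$.
\item[(b)] $\theta(V)\zeta\approx u$ and $V^*f\approx0$, for some a.c.\ net $V$ and bounded net $\zeta$.
\item[(c)] Condition {\rm (a)} holds with $R$ a net of contractions and $g$ bounded by $\sup_i\|f_i\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Lemma \ref{norm}(b), applied on $K$, gives $W$ and $\zeta$ with $\theta(R)W=0$ and $W\zeta\approx u$. Put $V=\theta^{-1}(W)$. Then $RV=0$, so $V^*f\approx V^*R^*g\approx0$, which is (b).

Assume (b). Lemma \ref{norm}(a) gives $R$ and $g$ with the bounds in (c), such that $RV=0$ and $R^*g\approx f$. Also $\theta(R)u\approx\theta(RV)\zeta\approx0$. Thus (c) holds, and (c) contains (a).
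\end{proof}

We write $u\perp f$ when these conditions hold, and we call $R,g$ \emph{witnesses}. By Lemma \ref{av}, if $R$, $\theta(R)$ and $g$ are nets on $I$ itself, then
\begin{equation}\label{avo}
u^\mu\perp f^\mu\quad\text{for every averaging $\mu$ of $I$.}
\end{equation}

For vectors $u\in K$ and $f\in H$ let $\omega_{u,f}(x)=\ip{xu}{f}$, for $x\in B(K_0,H_0)$. Every normal functional $\omega$ has this form, with $\|u\|=\|f\|=\|\omega\|^{1/2}$. Direct sums of pairs of vectors give sums of functionals, and averagings give convex combinations. We show next that orthogonality depends only on these functionals.

\begin{lemma}\label{indep}
Let $u,v$ be bounded nets in $K$, and $f,h$ bounded nets in $H$. If $v\perp h$ and $\|\omega_{u_i,f_i}-\omega_{v_i,h_i}\|\to0$, then $u\perp f$.
\end{lemma}

\begin{proof}
Choose nets $v',h'$, tending to $0$ in norm, such that $\tilde u=u\oplus v\oplus v'$ and $\tilde f=f\oplus(-h)\oplus h'$ satisfy $\omega_{\tilde u_i,\tilde f_i}=0$ for all $i$. Let $L_i\subset\ell^2$ be the smallest closed subspace with $\tilde u_i\in K_0\otimes L_i$. The Schmidt decomposition shows that $[B(K_0,H_0)\tilde u_i]=H_0\otimes L_i$. So the projection $p_i$ onto $L_i^\perp$ satisfies $p_i\tilde u_i=0$ and $p_i\tilde f_i=\tilde f_i$.

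Pass to a subnet carrying witnesses $R,g$ for $v\perp h$, and put $R'=s_1p+s_2Rs_2^*$. By \eqref{std},
\[
\theta(R')\tilde u\approx s_2\theta(R)v\approx0,\qquad R'^*(\tilde f\oplus g)=\tilde f+s_2R^*g\approx s_1f .
\]
Thus $\tilde u\perp s_1f$. By Lemma \ref{orth}(b) there are $V,\zeta$ with $\theta(V)\zeta\approx\tilde u$ and $V^*s_1f\approx0$. The net $s_1^*V$ now satisfies (b) for the pair $u,f$.
\end{proof}

\begin{theorem}\label{ann}
The annihilator of $X$ in $\X^*$ is the set $\N$ of all weak$^*$ limits $\lim_i\omega_{u_i,f_i}|_\X$ with $u\perp f$.
\end{theorem}

\begin{proof}
Direct sums over a common index set show that $\N$ is a linear subspace. If $x\in X$, and $R,g$ are witnesses for $u\perp f$, then
\[
\lim\ip{xu_i}{f_i}=\lim\ip{R_ixu_i}{g_i}=\lim\ip{x\theta(R)_iu_i}{g_i}=0 .
\]
Conversely, suppose that $\N$ annihilates $x\in\X$. Let $S=\theta(T)$ be a.c.\ nets, and let $\eta,\xi$ be nets of unit vectors. Put $R=s_1^*-Ts_2^*$ and $u=S\eta\oplus\eta$. Then $\theta(R)u\approx0$, so $u\perp R^*\xi$ along every ultrafilter refining the given filter. Since
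\[
\ip{xu_i}{R_i^*\xi_i}=\ip{(xS_i-T_ix)\eta_i}{\xi_i},
\]
it follows that $x\in X$. Thus $X$ is the preannihilator of $\N$, and it remains to prove that $\N$ is weak$^*$ closed.

Let $\Sc$ be the part of $\N$ arising from nets $u,f$ in the unit balls. We claim that $\Sc$ is weak$^*$ closed. Let $\varphi_\gamma\in\Sc$ converge to $\varphi$, and choose witnesses for each $\varphi_\gamma$ as in Lemma \ref{orth}(c). By Lemma \ref{iter} the iterated nets are orthogonal, and their functionals converge to $\varphi$. This proves the claim.

By the Krein--Smulian theorem it now suffices to show that $\N\cap{\rm Ball}(\X^*)=\Sc$. So let $\varphi=\lim\omega_{v_i,h_i}|_\X$ have norm less than $1$, where $v\perp h$. We may assume that the witnesses, and the image of the witness $R$ under $\theta$, are nets on the same index set. Fix contractions $a\in\A$ and $b\in\B$. Then $bv\perp a^*h$, with the same $R$. The functionals $\psi_i=\omega_{bv_i,a^*h_i}$ converge, pointwise on all of $B(K_0,H_0)$, to $\psi(x)=\varphi(axb)$.

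For each filter set $E$, the convex hull of $\{\psi_i:i\in E\}$ meets the open unit ball. For otherwise the Hahn--Banach theorem would give a contraction $x\in B(K_0,H_0)$ with ${\rm Re}\,\psi_i(x)\ge1$ on $E$, contrary to $\|\psi\|<1$. Hence there is an averaging $\mu$, indexed by the filter sets, such that the functionals of the pair $(bv)^\mu,(a^*h)^\mu$ have norm less than $1$. They still converge to $\psi$, and the pair is orthogonal by \eqref{avo}.

Write these functionals as $\omega_{u_j,f_j}$ with $u_j,f_j$ in the unit balls. By Lemma \ref{indep} we have $u\perp f$, and so $\psi|_\X\in\Sc$. Letting $a$ and $b$ run through the c.a.i.'s gives $\varphi\in\Sc$. Functionals of norm $1$ are covered by scaling, since $\Sc$ is closed.
\end{proof}

\begin{corollary}\label{avcor}
Let $u$ and $f$ be bounded nets with $\ip{xu_i}{f_i}\to0$ for all $x\in X$. For any $a\in\A$ and $b\in\B$ there is an averaging $\mu$ with $(bu)^\mu\perp(a^*f)^\mu$.
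\end{corollary}

\begin{proof}
Pass to an ultrafilter. By Theorem \ref{ann}, the limit of $\omega_{u_i,f_i}$ on $\X$ is also given by a pair $v\perp h$. Place this pair, its witnesses, and $u,f$ on a common index set. Then $\omega_{bu_i,a^*f_i}-\omega_{bv_i,a^*h_i}$ tends weakly to $0$ in the predual of $B(K_0,H_0)$. By Mazur's theorem it tends to $0$ in norm after an averaging. Apply \eqref{avo} and Lemma \ref{indep}, noting that an averaging of a subnet is an averaging of the original net.
\end{proof}

\begin{theorem}\label{sep}
Let $\U$ be an ultrafilter and $u'\in K^\U$. If $Xu'=0$, then $\B u'=0$.
\end{theorem}

\begin{proof}
Suppose that $u=bu'\ne0$ for some $b\in\B$. Note that $u\in[\B u]$. We first construct approximate module maps $W$ into $[\B u]$, and vectors $f$ which detect $\theta^{-1}(W)$. We then show that Corollary \ref{avcor} forbids this.

For each finite nonempty $\beta\subset\B$, apply Lemma \ref{emb}(b), with the vector $u$ and $\epsilon=1/|\beta|$, to the two Hilbert $\B$-modules $[\B u]$ and $[\D u]$. Let $W_\beta:K\to[\B u]\subset K^\U$ be the adjoint of the first map. Let $S_\beta:K^\U\to K$ be the second map, extended by zero. These are finite rank contractions whose commutators with the elements of $\beta$ have norm less than $1/|\beta|$. So $Z_\beta=S_\beta W_\beta$ is an a.c.\ net on $K$. It is not zero, because $Z_\beta W_\beta^*u-S_\beta u\to0$ and
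\[
\liminf_\beta\|b_\lambda S_\beta u\|\ge\|u\|-\|b_\lambda u-u\| .
\]

Write $W_\beta=\sum_n\ip{\cdot}{\zeta_n}w^n$, a finite sum with $w^n\in[\B u]$, and put $W_{\beta,i}=\sum_n\ip{\cdot}{\zeta_n}w^n_i$. Define $S_{\beta,i}$ in the same manner. There is a set $I_\beta\in\U$ on which these operators have norm at most $2$, their commutators with the elements of $\beta$ have norm at most $1/|\beta|$, and $\|S_{\beta,i}W_{\beta,i}-Z_\beta\|\le1/|\beta|$. Give the set of pairs $(\beta,i)$ with $i\in I_\beta$ the filter $\beta\to\infty$, so that limits are uniform in $i$. Then $W$ and $S$ are a.c.\ nets, and $SW=Z$.

Now apply $\theta^{-1}$ and Lemma \ref{rep}, and write $\gamma=(\lambda,\beta)$. We obtain a.c.\ nets $V_{\gamma,i}$, $T_{\gamma,i}$ and $Z'_\gamma$ on $H$ with
\[
\theta(V)=W,\qquad\theta(T)=S,\qquad TV=Z'\ne0 .
\]
Choose $a,a'\in\A$ with $\limsup\|aZ'_\gamma a'\|>0$. After restricting $\gamma$ to a subnet, there are $\delta>0$ and unit vectors $h_\gamma,h'_\gamma$ with ${\rm Re}\ip{aZ'_\gamma a'h_\gamma}{h'_\gamma}>2\delta$. Put $f_{\gamma,i}=a^*T_{\gamma,i}^*h'_\gamma$. Since $TV=Z'$, we may assume that
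\begin{equation}\label{big}
{\rm Re}\ip{V_{\gamma,i}a'h_\gamma}{f_{\gamma,i}}>\delta\qquad\text{for all $\gamma$ and all $i\in I_\beta$.}
\end{equation}

Fix $\gamma$, and let $i$ run through $I_\beta$ along $\U$. Since $Xu'=0$, Corollary \ref{avcor} gives an averaging $\mu$ with $u^\mu\perp f^\mu$. By Lemma \ref{orth}(c) we have, on a subnet, contractions $R$ and vectors $g$ with
\[
\theta(R)u^\mu\approx0,\qquad R^*g\approx f^\mu ,
\]
where the bound on $g$ does not depend on $\gamma$. It follows that $\theta(R)w^\mu\approx0$ for $w\in\B u$, and then for $w\in[\B u]$. Let $\sigma_j$ be the isometry $\sum_kt_k^{1/2}s_k$ belonging to the list $\mu_j$. Then $W^\mu\sigma=\sum_n\ip{\cdot}{\zeta_n}(w^n)^\mu$, and therefore
\[
\theta(R)W^\mu\sigma=0 .
\]

Finally let $\gamma$ vary, and form the iterated nets as in Lemma \ref{iter}. The last equation persists, and so does $R^*g\approx f^\mu$. The iterated net of lists is an averaging of the index set of pairs $(\gamma,i)$, so $\theta(V^\mu)=W^\mu$ by Lemma \ref{av}. Hence $RV^\mu\sigma=0$. As $V^\mu\sigma$ commutes asymptotically with $a'$, we get
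\[
\sum_kt_k\ip{V_{\gamma,i_k}a'h_\gamma}{f_{\gamma,i_k}}
=\ip{V^\mu\sigma a'h}{f^\mu}
=\ip{RV^\mu\sigma a'h}{g}+o(1)\to0 .
\]
This contradicts \eqref{big}.
\end{proof}

\begin{corollary}\label{full}
$[YX]=\B$ and $[XY]=\A$.
\end{corollary}

\begin{proof}
Suppose that the closed ideal $[YX]$ is proper. The quotient is an operator algebra with a c.a.i.\ \cite[2.3.4]{BLM}, so $[YX]$ annihilates a nonzero cyclic Hilbert $\B$-module. By Lemma \ref{emb}(a) there is a nonzero essential vector $u$ in an ultrapower $K^\U$ with $YXu=0$. For $x\in X$ the vector $xu$ is essential and is annihilated by $Y$. Hence $xu=0$, by the counterpart of Theorem \ref{sep}. Theorem \ref{sep} itself now gives $u=0$, a contradiction. The second equality follows by symmetry.
\end{proof}

\section{Proofs of the main theorems}

We keep the setting of the last section. In the next two results we assume in addition that $\theta$ is isometric, and we fix an ultrafilter $\U$ which is large for both $H$ and $K$.

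\begin{lemma}\label{trans}
For every contraction $T$ on $H^\U$ commuting with $\A$, there is a contraction $\widehat T$ on $K^\U$ commuting with $\B$, and vanishing on $[YH^\U]^\perp$, such that
\[
\widehat Ty=yT,\qquad x\widehat T=Tx\qquad(x\in X,\ y\in Y).
\]
The same holds with the roles of the two algebras exchanged.
\end{lemma}

\begin{proof}
Take the net $(T_j)$ of Lemma \ref{int}. By Lemma \ref{rep} its image under $\theta$ is given, on a subnet, by contractions $S_j$. For finitely many $y_n\in Y$ and $\xi^n\in H^\U$,
\[
\Big\|\sum y_nT\xi^n\Big\|=\lim_j\Big\|\sum y_nT_j\xi^n_j\Big\|=\lim_j\Big\|S_j\sum y_n\xi^n_j\Big\|\le\Big\|\sum y_n\xi^n\Big\| .
\]
So $y\xi\mapsto yT\xi$ defines a contraction on $[YH^\U]$, which is the essential part of $K^\U$ by Corollary \ref{full}. Extend it by zero. It commutes with $\B$, and $x\widehat Ty\xi=xyT\xi=Txy\xi$. Since $X$ vanishes on the complement of the essential part, $x\widehat T=Tx$.
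\end{proof}

\begin{theorem}\label{ctx}
The pair $(X,Y)$ is a Morita context for $\A$ and $\B$.
\end{theorem}

\begin{proof}
The set $\Delta_\B$ is an absolutely convex subset of ${\rm Ball}(\B)$, and we claim that it is dense there. Let $\varphi\in\B^*$ satisfy $|\varphi|\le1$ on $\Delta_\B$. We must show that $\|\varphi\|\le1$.

The form $(y,x)\mapsto\varphi(yx)$ is contractive for the Haagerup norm. By the standard description of such forms \cite{EK}, there are states $\omega_1,\omega_2$ of $B(K_0)$ with $|\varphi(yx)|^2\le\omega_1(yy^*)\,\omega_2(x^*x)$. So there are essential vectors $u,v$ in the unit ball of $K^\U$ with
\begin{equation}\label{dom}
|\varphi(yx)|\le\|xu\|\,\|y^*v\|\qquad(x\in X,\ y\in Y).
\end{equation}

We first arrange that $[Xu]$ reduces $\A$. By Lemma \ref{emb}(a), the cyclic Hilbert $\B$-module $[\B u]$ has an isometric $\D$-module map $j$ into $K^\U$. Put $\zeta=ju$. Regarded as an operator on $K^\U$, the contraction $W=j^*$ commutes with $\B$ and sends $\zeta$ to $u$. Hence $\|xu\|=\|\widehat Wx\zeta\|\le\|x\zeta\|$, and we may replace $u$ by $\zeta$ in \eqref{dom}. The projection $P=jj^*$ onto $[\B\zeta]$ commutes with $\B$. Since $\widehat Px=xP$, the contraction $\widehat P$ has range in $[X\zeta]$ and fixes $X\zeta$. It is therefore the orthogonal projection onto $[X\zeta]$, and it commutes with $\A$.

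The same argument, applied to the adjoint algebras, allows us to assume that $[Y^*v]$ also reduces $\A$. By \eqref{dom} there is a contraction $T:[Xu]\to[Y^*v]$ with $\ip{Txu}{y^*v}=\varphi(yx)$. It is an $\A$-module map, because $\varphi(y(ax))=\varphi((ya)x)$. As both subspaces reduce $\A$, its extension by zero commutes with $\A$ on $H^\U$. Now
\[
\varphi(yx)=\ip{yTxu}{v}=\ip{\widehat Tyxu}{v}.
\]
By Corollary \ref{full}, $\varphi(b)=\ip{\widehat Tbu}{v}$ for all $b\in\B$. So $\|\varphi\|\le1$, which proves the claim.

In particular $\B$ has a c.a.i.\ in $\Delta_\B$. The multiplication map $m:Y\otimes_{h\A}X\to\B$ is completely contractive and has dense range. If $z$ is a matrix of finite tensors and $b=\sum y_kx_k\in\Delta_\B$, then entrywise
\[
bz=\sum_ky_k\otimes x_k\,m(z).
\]
Thus $\|bz\|\le\|m(z)\|$. Letting $b$ run through the c.a.i.\ shows that $m$ is completely isometric, and hence onto. By symmetry $X\otimes_{h\B}Y\cong\A$.
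\end{proof}

We shall need one elementary fact about Morita contexts.

\begin{lemma}\label{uniq}
Let $(X',Y')$ and $(X,Y)$ be Morita contexts for $\A$ and $\B$. Completely contractive bimodule maps $\rho:X'\to X$ and $\rho:Y'\to Y$ which preserve the pairings are surjective complete isometries.
\end{lemma}

\begin{proof}
Form $\Delta_\A$ and $\Delta_\B$ from $(X',Y')$. Let $y$ be a matrix over $Y'$, and let $b=\sum y_kx_k\in\Delta_\B$. Then $\|by\|$ is at most the norm of the column with entries $x_ky=\rho(x_k)\rho(y)$, and so at most $\|\rho(y)\|$. Hence $\rho$ is completely isometric on $Y'$. If $y\in Y$ and $a=\sum x_ky_k\in\Delta_\A$, then $ya=\sum(y\rho(x_k))\rho(y_k)$ lies in $\rho(Y')$. So $\rho(Y')=Y$. The argument for $X'$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{easy} gives (i) $\Rightarrow$ (ii).

(iii) $\Rightarrow$ (i). Let $\theta$ be the isomorphism, write $H=H_0\otimes\ell^2$, and let $e_{mn}$ be the matrix units of $B(\ell^2)$. The operators $\theta(e_{mn})$ are contractive matrix units, so $\theta(e_{mn})^*=\theta(e_{nm})$. The projection $1-\sum\theta(e_{nn})$ commutes with $\B$. Its inverse image under $\theta$ is annihilated by every $e_{nn}$, so it is zero. Hence we may write $K=K_0\otimes\ell^2$, with $\B$ acting on the first factor and $\theta(e_{mn})=e_{mn}$. Comparing matrix entries gives \eqref{std}. As $\D$ is faithful on $K_0$, Theorem \ref{ctx} applies.

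(ii) $\Rightarrow$ (iii). A contractive equivalence $F$ is bijective and isometric on morphisms. If $\iota$ is the inclusion of an orthogonal summand, then $F(\iota)$ and $F(\iota^*)$ are contractions with $F(\iota^*)F(\iota)=1$. So $F(\iota)$ is an isometry with adjoint $F(\iota^*)$, and $F$ preserves finite orthogonal sums. The argument of the last paragraph gives $F(H_0\otimes\ell^2)=F(H_0)\otimes\ell^2$, together with \eqref{std}. Choose modules $H_1$ and $K_1$ which are faithful for $\C$ and $\D$, and put $H_0=H_1\oplus G(K_1)$ and $K_0=F(H_0)$. Then $H_0\otimes\ell^2$ and $K_0\otimes\ell^2$ are ample, and $F$ is an isometric isomorphism of their asymptotic commutants.

It remains to identify $F$. Let $(X,Y)$ be the context obtained from $H_0$. Given a Hilbert $\A$-module $M$, let $(X',Y')$ be the context obtained from $H_0\oplus M$. The elements of $Y'$ intertwine the projections onto the summands, so they have the form $y\oplus y_M$, with $y\in Y$ and $y_M:M\to F(M)$. The same is true of $X'$. By Lemma \ref{uniq}, every $y\in Y$ and $x\in X$ arises in this way exactly once. Thus we have completely contractive maps $y\mapsto y_M$ and $x\mapsto x_M$ which preserve all products. By uniqueness $y_{M\oplus N}=y_M\oplus y_N$, and consequently
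\begin{equation}\label{nat}
F(T)\,y_M=y_N\,T
\end{equation}
for every asymptotic module map $T$ from $M$ to $N$.

The formula $\tau(y\otimes\xi)=y_M\xi$ defines a contractive $\B$-module map $\tau:Y\otimes_{h\A}M\to F(M)$. Its range is dense, since $\B=[YX]$. For a finite tensor $z$ and $b=\sum y_kx_k\in\Delta_\B$ we have $bz=\sum y_k\otimes(x_k)_M\tau(z)$, so that $\|bz\|\le\|\tau(z)\|$. Hence $\tau$ is unitary. By \eqref{nat} and Lemma \ref{easy} it is natural for asymptotic module maps.

Finally, suppose that $F$ is also unitarily isomorphic to the asymptotic functor of a context $(X_1,Y_1)$. By \eqref{tw}, the actions of $X_1$ and $Y_1$ on $K_0$ and $H_0$ map these spaces into $X$ and $Y$. Lemma \ref{uniq} gives $Y_1\cong Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $F$ be an asymptotic equivalence. Using the trivial filter, we see that $F$ takes bounded families of module maps to bounded families. Let $H_0=H_1\oplus G(K_1)$ as above, and let $H=H_0\otimes\ell^2$. Since $F$ is additive, there is an invertible module map from $F(H_0)$ onto $K_0=F(H_1)\oplus K_1$, on which $\D$ is faithful.

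The map $\pi(w)=F(1\otimes w)$ is a bounded unital homomorphism of $B(\ell^2)$ into the commutant of $\B$ on $F(H)$. A bounded representation of a nuclear C$^*$-algebra is similar to a $*$-representation \cite[Chapter 7]{Pi}, and we apply this to the compact operators. It follows that $\sum\pi(e_{nn})$ converges strongly, and as before its sum is $1$. So $F(H)$ is similar to $K'\otimes\ell^2$, with $\pi(w)$ becoming $1\otimes w$ and $\B$ acting on $K'$. Here $K'\cong\pi(e_{11})F(H)\cong F(H_0)\cong K_0$ by invertible module maps. Conjugating $F$ by the resulting map $F(H)\to K_0\otimes\ell^2$ puts us in the situation of Section 3.

A dense ideal in a unital Banach algebra is the whole algebra. So Corollary \ref{full} gives finite sums
\[
1_\B=\sum_{k=1}^ny_kx_k,\qquad 1_\A=\sum_{l=1}^mx'_ly'_l .
\]
The matrix $p=(x_ky_l)$ is an idempotent in $M_n(\A)$. The map $b\mapsto(x_kby_l)$ is a completely bounded isomorphism of $\B$ onto $pM_n(\A)p$, with completely bounded inverse $(a_{kl})\mapsto\sum y_ka_{kl}x_l$. Inserting the first sum twice into the second shows that $p$ is full.

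Conversely, identify $\B$ with $pM_n(\A)p$. Let $Y$ be the space of columns $y$ over $\A$ with $py=y$, and $X$ the space of rows $x$ with $xp=x$. By fullness $1_\A=\sum_{l=1}^m x'_ly'_l$, and then $\A\cong qM_m(\B)q$ for $q=(y'_kx'_l)$. Put $F(H)=pH^n$ and $G(K)=qK^m$. A unital completely bounded representation is similar to a completely contractive one \cite[Theorem 9.1]{Pa}, so these become Hilbert modules in equivalent norms. On asymptotic module maps put $F(T)=p(T\otimes1_n)$ and $G(S)=q(S\otimes1_m)$. The isomorphism $\xi\mapsto(y'_l\xi)_l$ of $H$ with $GF(H)$ is given by a matrix over $\A$, and so it is natural. The same holds for $FG$.
\end{proof}

\begin{corollary}\label{seq}
Separable unital operator algebras $\A$ and $\B$ are strongly Morita equivalent if and only if there are separable ample modules $H$ and $K$, and maps $B(H)\to B(K)$ and $B(K)\to B(H)$, bounded on bounded sets, which applied termwise induce mutually inverse isometric algebra isomorphisms between
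\[
\A'\cap\big(\ell^\infty(B(H))/c_0\big)\qquad\text{and}\qquad\B'\cap\big(\ell^\infty(B(K))/c_0\big).
\]
\end{corollary}

\begin{proof}
Given a Morita context, write $1_\B=\sum_{k=1}^ny_kx_k$. Then $F=Y\otimes_{h\A}-$ preserves separability, and $F(T)=\sum y_kTx_k$ by \eqref{tw}. The same is true of $G$, and we choose $H$ and $K$ as in the proof of Theorem \ref{main}.

Conversely, suppose that the maps are given. Applied termwise to nets, they commute with passage to subnets. If one of the other properties of an isometric isomorphism failed for some a.c.\ nets, it would fail by a fixed amount at some index in every filter set. As the algebras are separable, we could then select a.c.\ sequences for which it failed. So (iii) of Theorem \ref{main} holds.
\end{proof}

\medskip

{\bf Remark.} Condition (iii) follows formally from the hypothesis of \cite{Bl2}. Let $F$ be a completely contractive equivalence between the categories of operator modules. It restricts to Hilbert modules \cite[Lemma 2.4]{Bl2}, so we may choose $H$ with both $H$ and $K=F(H)$ ample. Let $L$ be a column Hilbert space whose dimension is at least that of $H$ and of $K$. The operator module $P_I(H)=[\A\,\ell^\infty(I,B(L,H))]$ represents the functor
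\[
W\mapsto\ell^\infty\big(I,CB(L,{}_\A CB(W,H))\big).
\]
Its image $V_I(H)$ modulo null nets is the direct limit of the $P_E(H)$, as $E$ runs through the filter. Hence $F$ carries $V_I(H)$ to $V_I(K)$, compatibly with subnets and with the right action of $\ell^\infty(I,B(L))$.

Now $V_I(H)$ is a right C$^*$-module over $B_I(L)$, and its algebra of compact operators is $\E_I(H)$. Its bounded right module maps are therefore the left multipliers of $\E_I(H)$ \cite[\S8.1]{BLM}. A left multiplier $T$ which commutes with $\A$ is a multiplier, since $zT=\lim z(Ta_\lambda)$ for $z\in\E_I(H)$. So $\A'_I(H)$ is the commutant of the right action in ${}_\A CB(V_I(H))$, and $F$ maps it isometrically onto $\B'_I(K)$. Thus Theorem \ref{main} contains the result of \cite{Bl2} that $\A$ and $\B$ are then strongly Morita equivalent.

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, {\em Notes on extensions of C$^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

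\bibitem{Bi} K. Bichteler, {\em A generalization to the non-separable case of Takesaki's duality theorem for C$^*$-algebras}, Invent. Math. 9 (1969).

\bibitem{Bl1} D. P. Blecher, {\em On Morita's fundamental theorem for C$^*$-algebras}, Math. Scand. 88 (2001), 137--153.

\bibitem{Bl2} D. P. Blecher, {\em A Morita theorem for algebras of operators on Hilbert space}, J. Pure Appl. Algebra 156 (2001), 153--169; arXiv:math/9906080.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{BMP} D. P. Blecher, P. S. Muhly and V. I. Paulsen, {\em Categories of operator modules (Morita equivalence and projective modules)}, Mem. Amer. Math. Soc. 143 (2000), no. 681.

\bibitem{BS} D. P. Blecher and B. Solel, {\em A double commutant theorem for operator algebras}, J. Operator Theory 51 (2004), 435--453.

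\bibitem{BGR} L. G. Brown, P. Green and M. A. Rieffel, {\em Stable isomorphism and strong Morita equivalence of C$^*$-algebras}, Pacific J. Math. 71 (1977), 349--363.

\bibitem{EK} E. G. Effros and A. Kishimoto, {\em Module maps and Hochschild--Johnson cohomology}, Indiana Univ. Math. J. 36 (1987), 257--276.

\bibitem{El1} G. K. Eleftherakis, {\em A Morita type equivalence for dual operator algebras}, J. Pure Appl. Algebra 212 (2008), 1060--1071.

\bibitem{El2} G. K. Eleftherakis, {\em Morita equivalence of nest algebras}, Math. Scand. 113 (2013), 83--107.

\bibitem{Ha} D. W. Hadwin, {\em An asymptotic double commutant theorem for C$^*$-algebras}, Trans. Amer. Math. Soc. 244 (1978), 273--297.

\bibitem{Ka} U. Kashyap, {\em A Morita theorem for dual operator algebras}, J. Funct. Anal. 256 (2009), 3545--3567.

\bibitem{Ki} E. Kirchberg, {\em Central sequences in C$^*$-algebras and strongly purely infinite algebras}, in Operator Algebras: The Abel Symposium 2004, Springer, 2006, 175--231.

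\bibitem{Pa} V. I. Paulsen, {\em Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{Pi} G. Pisier, {\em Similarity problems and completely bounded maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\bibitem{Ri} M. A. Rieffel, {\em Morita equivalence for C$^*$-algebras and W$^*$-algebras}, J. Pure Appl. Algebra 5 (1974), 51--96.

\bibitem{Ta} M. Takesaki, {\em A duality in the representation theory of C$^*$-algebras}, Ann. of Math. 85 (1967), 370--382.

\bibitem{Vo} D. Voiculescu, {\em A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

\end{thebibliography}

\end{document}
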